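\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Green function with two singularities]{Green function with two singularities: the exact number of critical points on every flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $G$ for the Green function of a flat torus $E_\tau$, and put $G_p(z)=\frac12(G(z+p)+G(z-p))$. For a rhombus torus and real $\wp(p)$, Chen, Fu, Lin and Song counted those nontrivial critical points of $G_p$ which lie on the axes of symmetry.

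We count all critical points, for every $\tau$ and every $p$. Their number is determined by the four half periods and by the position of $\wp(2p)$ relative to at most two Jordan curves, one for each interval on which an explicit trigonometric polynomial $P$ of degree two is negative. In particular, $\Delta u+e^u=4\pi(\delta_p+\delta_{-p})$ has at most one even solution for every $p$ if and only if $P\geq0$. For a rhombus torus and real $\wp(p)$, every even solution turns out to be axisymmetric.
\end{abstract}

\maketitle

\section{Introduction}

For $\im\tau>0$, set $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$, $E_\tau=\C/\Lambda_\tau$ and
$$\omega_0=0,\quad \omega_1=1,\quad\omega_2=\tau,\quad\omega_3=1+\tau .$$
The four points $\frac{\omega_k}2$ form the subgroup $E_\tau[2]$. The Green function $G$ is the solution of $-\Delta G=\delta_0-1/|E_\tau|$ on $E_\tau$ with mean zero. Our subject is the even function
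$$G_p(z):=\tfrac12\big(G(z+p)+G(z-p)\big),$$
to which any sum of two Green functions reduces after a translation. Every point of $E_\tau[2]\setminus\{\pm p\}$ is critical for $G_p$.

\medskip
\noindent{\bf Definition.} {\it Critical points in $E_\tau[2]$ are called trivial, and all others nontrivial. We write $n(p)$ for the number of pairs $\pm a$ of nontrivial critical points of $G_p$.}
\medskip

Thus $G_p$ has $4+2n(p)$ critical points when $p\notin E_\tau[2]$. We use the Weierstrass functions $\wp,\zeta,\sigma$ of $\Lambda_\tau$, the invariants $g_2,g_3$, and the constants $e_1=\wp(\frac12)$, $\eta_1=2\zeta(\frac12)$.

\subsection{Known results}
The case of a single singularity is due to Lin and Wang; Bergweiler and Eremenko \cite{BE} later found a dynamical proof of the upper bound.

\begin{Theorem}[{\cite{LW}; see also \cite[Section 1]{CFLS}}]\label{thmA}
The function $G$ has three or five critical points. If $\tau\in i\R$, it has three: non-degenerate saddle points at $\frac{\omega_1}2,\frac{\omega_2}2$, and a non-degenerate minimum at $\frac{\omega_3}2$.
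\end{Theorem}

For two singularities on a general torus, the following is known.

\begin{Theorem}[\cite{CFL,CFLS}]\label{thmB}
For $p\notin E_\tau[2]$ one has $n(p)\le3$, and each of the values $0,1,2,3$ is attained for some $(\tau,p)$. If $n(p)=3$, no critical point is degenerate.
\end{Theorem}

Chen, Fu and Lin \cite{CFL} also compared $n(p)$ with the number $m$ of trivial local minima. For generic $p$ they obtained $n(p)\in\{1,3\}$ if $m=0$, $n(p)\in\{0,2\}$ if $m=1$, and $n(p)=1$ if $m=2$. They computed $n(p)$ for rectangular tori and real $\wp(p)$ in \cite{CFL2}; see Chen and Song \cite{CS} for further existence criteria on rectangular tori.

For a rhombus torus the count is known under a symmetry restriction. Let $b_1\in(\frac12,\frac{\sqrt3}2)$ and $b_2\in(\frac{\sqrt3}2,\frac65)$ be the values of $b$ at which, for $\tau=\frac12+ib$, one has $e_1+\eta_1=\frac{2\pi}b$ and $12(\eta_1-\frac{2\pi}b)^2=g_2$, respectively.

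\begin{Theorem}[{\cite[Theorems 1.3--1.6]{CFLS}}]\label{thmC}
Let $\tau=\frac12+ib$ with $b\ge\frac12$, let $p\notin E_\tau[2]$ with $\wp(p)\in\R$, and let $n_{\rm ax}$ count the pairs of nontrivial critical points with $a=\pm\bar a$. There are real numbers $d_1<d_2<\cdots$, depending on $b$, such that $n_{\rm ax}$ is the following function of $\wp(p)$.
\begin{itemize}
\item[(1)] For $b<b_1$, it is $1$ on $(d_1,d_2)\cup(d_3,d_4)$ and $0$ elsewhere.
\item[(2)] For $b=b_1$, it is $1$ on $(d_1,d_2)\cup(e_1,\infty)$ and $0$ elsewhere.
\item[(3)] For $b_1<b\le b_2$, it is $0$ on $[d_1,d_2]\cup[d_3,d_4]$ and $1$ elsewhere.
\item[(4)] For $b>b_2$, it is $2$ on $(d_1,d_2)\cup(d_5,d_6)$, it is $0$ on $(d_2,d_3]\cup[d_4,d_5)$, and it is $1$ elsewhere. Here $d_6<e_1$, and the pair is degenerate at $d_2$ and at $d_5$.
\end{itemize}
\end{Theorem}

\subsection{New results}
Theorem \ref{thmC} restricts the torus, the singularities and the critical points. We remove all three restrictions. Put
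$$\kappa:=\frac{\pi}{\im\tau},\qquad \eta:=\eta_1-\kappa,\qquad Z(z):=\zeta(z)-\eta z-\kappa\bar z .$$
By Legendre's relation, $Z$ is doubly periodic. The boundary of the disk $\mathcal B_0:=\{x:|x+\eta|<\kappa\}$ is parametrized by
$$x_\theta:=-\eta-\kappa e^{-2i\theta},\qquad\theta\in\R/\pi\mathbb Z .$$
Define
\begin{align}\label{defP}
P(\theta)&:=\re\big(e^{4i\theta}(12x_\theta^2-g_2)\big)\\
&\phantom{:}=12\kappa^2+24\kappa\re(\eta e^{2i\theta})+\re\big((12\eta^2-g_2)e^{4i\theta}\big).\nonumber
\end{align}
This is a trigonometric polynomial of degree at most two in $2\theta$, with positive mean. Hence $\{P<0\}$ consists of at most two open intervals.

Let $R$ be the rational function with $\wp(2z)=R(\wp(z))$, and set
\begin{equation}\label{deff}
f(a):=\wp(a)+\frac{\wp'(a)}{2Z(a)},\qquad X(w):=R\Big(f\Big(\frac w2\Big)\Big),\qquad T:=Z^3-3\wp Z-\wp'.
\end{equation}
The map $f$ comes from Hitchin's formula \cite{Hit} and was applied to $G_p$ in \cite{CFL,CFLS}. We shall see that $X$ is a well-defined even map $E_\tau\setminus\{0\}\to\C\cup\{\infty\}$.

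\begin{theorem}\label{thm1}
Fix any $\tau$.
\begin{itemize}
\item[(1)] The equation
\begin{equation}\label{foldeq}
Z(w)^2-\wp(w)=2x_\theta,\qquad w\in E_\tau\setminus\{0\},
\end{equation}
is solvable if and only if $P(\theta)<0$. Its solution $w_\theta$ is then unique up to sign.
\item[(2)] For each component $I$ of $\{P<0\}$, the two arcs
$$\mathcal C_I:=\{X(w_\theta):\theta\in I\}\quad\text{and}\quad\{R(x_\theta):\theta\in\overline I\}$$
are simple and together form a Jordan curve in $\C$. If $\Omega_I$ denotes its interior, the sets $\Omega_I\cup\mathcal C_I$ are pairwise disjoint.
\item[(3)] Call $X(w_\theta)$ a \emph{cusp} if $\re(e^{3i\theta}T(w_\theta))=0$. Each $\mathcal C_I$ contains at most two cusps.
\end{itemize}
\end{theorem}

Put $\Omega:=\bigcup_I\Omega_I$ and $\mathcal C:=\bigcup_I\mathcal C_I$. To account for the trivial critical points, define
\begin{align*}
Q(\theta)&:=24\kappa\re\big(e^{6i\theta}(20x_\theta^3-3g_2x_\theta-2g_3)\big)-5|12x_\theta^2-g_2|^2,\\
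\mathcal A&:=\mathcal B_0\cup\{x_\theta:P(\theta)>0\}\cup\{x_\theta:P(\theta)=0,\ Q(\theta)\ge0\},\\
m(p)&:=\#\big\{k\in\{0,1,2,3\}:\wp(p-\tfrac{\omega_k}2)\in\mathcal A\big\}.
\end{align*}
By Proposition \ref{prop-exc} below, $m(p)$ is the number of trivial local minima. Our main result is the following count.

\begin{theorem}\label{thm2}
Let $\tau$ be arbitrary and $p\notin E_\tau[2]$.
\begin{itemize}
\item[(1)] If $\wp(2p)\in\Omega$, then $n(p)=3-m(p)$, and one pair consists of non-degenerate saddle points.
\item[(2)] If $\wp(2p)\in\mathcal C$ is not a cusp, then $n(p)=2-m(p)$, and one pair is degenerate, of index $0$.
\item[(3)] If $\wp(2p)$ is a cusp, then $m(p)=0$, $n(p)=1$, and the pair consists of degenerate minima.
\item[(4)] If $\wp(2p)\notin\Omega\cup\mathcal C$, then $n(p)=1-m(p)$.
\end{itemize}
Apart from the pair singled out in {\rm(1)--(3)}, all nontrivial critical points are non-degenerate local minima.
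\end{theorem}

The only ingredient not in closed form is the solution $w_\theta$ of \eqref{foldeq}. It disappears exactly on the tori where uniqueness holds.

\begin{theorem}\label{thm3}
One has $n(p)\le1$ for all $p\notin E_\tau[2]$ if and only if $P(\theta)\ge0$ for all $\theta$. In that case $n(p)=0$ if $|\wp(p-\frac{\omega_k}2)+\eta|\le\kappa$ for some $k$. For all other $p$ one has $n(p)=1$, and the pair consists of non-degenerate global minima.
\end{theorem}

For example, at $\tau=e^{\pi i/3}$ we have $\eta=g_2=0$ and $P\equiv12\kappa^2$, so uniqueness holds for this and all nearby tori. On the other hand, every rectangular torus has points with $n(p)=3$; see Proposition \ref{prop-rect}.

In the setting of Theorem \ref{thmC} we obtain the following.

\begin{theorem}\label{thm4}
Let $\tau=\frac12+ib$ with $b\ge\frac12$, and let $p\notin E_\tau[2]$ with $\wp(p)\in\R$.
\begin{itemize}
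\item[(1)] Every nontrivial critical point of $G_p$ satisfies $a=\pm\bar a$. Hence $n(p)=n_{\rm ax}$, and $G_p$ has at most eight critical points.
\item[(2)] A degenerate nontrivial critical point exists if and only if $b>b_2$ and $\wp(p)\in\{d_2,d_5\}$.
\end{itemize}
\end{theorem}

In particular, the finitely many exceptional $p\in(0,\frac12)$ allowed in the non-degeneracy result \cite[Corollary 1.8]{CFLS} do not occur.

Our proofs do not use the conditional stability sets of \cite{CFL2,CFLS}. The Hessian of $G_p$ at a nontrivial critical point $a$ is determined by the value at $w=2a$ of
\begin{equation}\label{deflambda}
\lambda(w):=\eta+\tfrac12\big(Z(w)^2-\wp(w)\big).
\end{equation}
The main step is an integral identity (Proposition \ref{prop-id}) which makes the Jacobian of $\lambda$ positive where $|\lambda|\le\kappa$, away from the half periods. Consequently $\lambda$ takes each value in the open disk of radius $\kappa$ at exactly one pair $\pm w$.

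\begin{remark}
Up to normalization, $\lambda$ is the function that governs the normal modes of a vortex lattice in Tkachenko's work \cite{Tk} on the stability of the triangular lattice. Our identity is in the spirit of the finite-part integral inequality by which Chen and Lin \cite{CL26} fixed the sign of the Hessian of a different function, the multiple Green function on $E_\tau^n$. The use of Fatou's theorem in Section \ref{sec3} follows \cite{KS,BE,CFL}; we add a count of parabolic petals, which controls the degenerate critical points.
\end{remark}

\subsection{Applications to the curvature equation}
For $p\notin E_\tau[2]$, consider
\begin{equation}\label{mfe}
\Delta u+e^u=4\pi(\delta_p+\delta_{-p})\quad\text{on }E_\tau .
\end{equation}
Its solutions describe spherical metrics with two cone points of angle $4\pi$.

\begin{theorem}\label{thm5}
For every $\tau$, the number of even solutions of \eqref{mfe} is the number $n(p)$ given in Theorem \ref{thm2}. It is at most one for all $p$ if and only if $P\ge0$. Under the assumptions of Theorem \ref{thm4}, every even solution satisfies $u(z)=u(\bar z)$.
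\end{theorem}

\begin{proof}
By \cite[Theorem 1.13]{CFL}, even solutions correspond bijectively to pairs of nontrivial critical points. In the rhombus case, the pairs with $a=\pm\bar a$ correspond to the solutions with $u(z)=u(\bar z)$; see \cite[Section 1.3]{CFLS}. Now apply Theorems \ref{thm2}--\ref{thm4}.
\end{proof}

Section \ref{sec2} collects the basic formulas. Section \ref{sec3} contains the dynamical argument, and Section \ref{sec4} the study of $\lambda$. The general count is proved in Section \ref{sec5}, and the rhombus torus is treated in Section \ref{sec6}. Theorem \ref{thm1}(3), which is not used elsewhere, is proved in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

In this section and the next we allow $p\in E_\tau[2]$. Recall from \cite{LW} that $-4\pi\partial_zG=Z$. Setting
$$h_p(z):=\tfrac12\big(\wp(z+p)+\wp(z-p)\big)+\eta,\qquad \mu_\theta:=x_\theta+\eta=-\kappa e^{-2i\theta},$$
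we get
\begin{equation}\label{hess}
4\pi\partial_z^2G_p=h_p,\qquad 4\pi\partial_z\partial_{\bar z}G_p=\kappa,\qquad 4\pi^2\det D^2G_p=\kappa^2-|h_p|^2 .
\end{equation}
So a critical point $a$ is a non-degenerate local minimum if $|h_p(a)|<\kappa$, and a non-degenerate saddle point if $|h_p(a)|>\kappa$. If $h_p(a)=\mu_\theta$, the Hessian is positive semidefinite with kernel $e^{i\theta}\R$.

The addition formula for $\zeta$ gives
\begin{equation}\label{grad}
-4\pi\partial_zG_p(z)=\tfrac12\big(Z(z+p)+Z(z-p)\big)=Z(z)+\frac{\wp'(z)}{2(\wp(z)-\wp(p))}.
\end{equation}
Thus, as observed in \cite{CFL}, a point $a\notin E_\tau[2]$ is critical for $G_p$ exactly when $\wp(p)=f(a)$. Moreover,
\begin{equation}\label{transl}
G_{p+\omega_k/2}(z)=G_p(z+\tfrac{\omega_k}2).
\end{equation}
Therefore $X(w)$ does not depend on the choice of $w/2$, it is even and continuous, and for $w\ne0$,
\begin{equation}\label{Xmeaning}
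X(w)=\wp(2p)\iff G_p\text{ has a critical point $a$ with }2a=w.
\end{equation}

\begin{lemma}\label{lem-hess}
If $a$ is a nontrivial critical point of $G_p$, then $h_p(a)=\lambda(2a)$ and $h_p'(a)=T(2a)$.
\end{lemma}

\begin{proof}
Put $z_1=a+p$, $z_2=a-p$ and $w=2a$. The images of $z_1,z_2,-w$ under $(\wp,\wp')$ are the intersections, with multiplicity, of the Weierstrass cubic with a line. By the addition theorem and $Z(z_1)+Z(z_2)=0$, its slope is
$$2\big(\zeta(w)-\zeta(z_1)-\zeta(z_2)\big)=2Z(w).$$
Hence $\wp(z_1)+\wp(z_2)+\wp(w)=Z(w)^2$, which is the first formula. Adding the equations $\wp'(z_j)=-\wp'(w)+2Z(w)(\wp(z_j)-\wp(w))$ for $j=1,2$ gives the second.
\end{proof}

For $w=\rho e^{i\theta}$ with $\rho\to0$ we have $Z(w)=\frac1w+x_\theta w-\frac{g_2}{60}w^3+O(\rho^5)$. Consequently, uniformly in $\theta$,
\begin{gather}
f(w)=x_\theta+O(\rho^2),\qquad \lambda(w)=\mu_\theta+\tfrac1{24}(12x_\theta^2-g_2)w^2+O(\rho^4),\label{exp1}\\
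|\lambda(w)|=\kappa-\tfrac1{24}P(\theta)\rho^2+O(\rho^4).\label{exp2}
\end{gather}

Let $\Sigma:=(E_\tau\setminus\{0\})/(w\sim-w)$, a once-punctured sphere. Attaching the circle $\R/\pi\mathbb Z$ of directions at the puncture gives a closed topological disk $\overline\Sigma$. By \eqref{exp1}, $\lambda$ and $X$ extend continuously to $\overline\Sigma$. Their values at the boundary point $\theta$ are $\mu_\theta$ and $R(x_\theta)$.

\section{Exceptional critical points}\label{sec3}

Identify $\nabla G_p$ with $2\partial_{\bar z}G_p$, and consider on $\C$ the map
$$g(z):=z-\frac{2\pi}{\kappa}\nabla G_p(z)=\frac1{2\kappa}\,\overline{\big(\zeta(z+p)+\zeta(z-p)-2\eta z\big)} .$$
It is anti-meromorphic and commutes with the group $\Gamma:=\{z\mapsto\pm z+\omega:\omega\in\Lambda_\tau\}$. Its fixed points are the critical points of $G_p$, and $(\bar g)'=-h_p/\kappa$. We call a $\Gamma$-orbit a \emph{class}, and write $g^2=g\circ g$.

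\subsection{Degenerate critical points}
Let $a$ be a critical point with $h_p(a)=\mu_\theta$. Near $a$, the derivative of $G_p$ in the direction $ie^{i\theta}$ vanishes exactly on an analytic curve
$$\gamma(s)=a+e^{i\theta}(s+i\varphi(s)),\qquad s,\varphi(s)\in\R,\quad\varphi(s)=O(s^2).$$
On this curve
\begin{equation}\label{gradgamma}
\nabla G_p(\gamma(s))=e^{i\theta}\frac{d}{ds}G_p(\gamma(s)).
\end{equation}
If $G_p\circ\gamma$ were constant, $g^2$ would be the identity on $\gamma$, hence on its whole connected domain. This is impossible, since $g$ takes all large values near each of its poles. So
\begin{equation}\label{order}
G_p(\gamma(s))=G_p(a)+cs^\ell+O(s^{\ell+1}),\qquad c\neq0,\quad \ell\ge3 .
\end{equation}
In particular, the critical points are isolated, and there are finitely many on $E_\tau$. The index of $\nabla G_p$ at $a$ is $0$ for odd $\ell$, and is the sign of $c$ for even $\ell$. Any critical point, degenerate or not, is a local minimum exactly when its index is $1$.

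If $a$ is nontrivial, \eqref{hess} and Lemma \ref{lem-hess} show that
\begin{equation}\label{cubic}
\ell=3\iff\re\big(e^{3i\theta}T(2a)\big)\ne0 .
\end{equation}

If $a$ is trivial, then $\ell$ is even. By \eqref{transl} we may take $a=0$, so that $\wp(p)=x_\theta$. With $z=e^{i\theta}(s+it)$,
$$4\pi\big(G_p(z)-G_p(0)\big)=2\kappa t^2+\re\Big(\frac{\wp''(p)}{12}z^4+\frac{\wp^{(4)}(p)}{360}z^6\Big)+O(|z|^8).$$
Here $2\wp''=12\wp^2-g_2$ and $\wp^{(4)}=120\wp^3-18g_2\wp-12g_3$. The minimum in $t$ is attained at $t=\im(e^{4i\theta}\wp''(p))s^3/(12\kappa)+O(s^5)$, and we find
\begin{equation}\label{trivexp}
4\pi\big(G_p(\gamma(s))-G_p(a)\big)=\begin{cases}\frac{1}{24}P(\theta)s^4+O(s^6)&\text{if }P(\theta)\ne0,\\[2pt]
\frac{1}{1440\kappa}Q(\theta)s^6+O(s^8)&\text{if }P(\theta)=0.\end{cases}
\end{equation}

\subsection{Counting petals}
Use the coordinate $\xi=e^{-i\theta}(z-a)$ at a degenerate critical point. Then $g(\xi)=\bar\xi+O(|\xi|^2)$. By \eqref{gradgamma}, $g$ moves the point $\gamma(s)$ by the real amount $-\frac{2\pi}\kappa\ell c\,s^{\ell-1}(1+o(1))$. A second application of $g$ moves it by the same amount, to leading order. Since $g^2$ is holomorphic,
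$$g^2(\xi)=\xi-\frac{4\pi\ell c}{\kappa}\,\xi^{\ell-1}+O(\xi^\ell).$$
So $g^2$ has $\ell-2$ attracting directions at $a$, namely the unit vectors $v$ with $cv^{\ell-2}>0$.

Define the \emph{weight} of $a$ as the number of these directions modulo $v\mapsto\bar v$ if $a$ is nontrivial, and modulo both $v\mapsto\bar v$ and $v\mapsto-v$ if $a$ is trivial. Give weight $1$ to non-degenerate local minima, and weight $0$ to non-degenerate saddle points.

\begin{lemma}\label{lem-fatou}
The sum of the weights over all classes of critical points of $G_p$ is at most $2$. It is at most $1$ if $p\in E_\tau[2]$.
\end{lemma}

\begin{proof}
The even elliptic function $h_p$ has order $4$, or order $2$ if $p\in E_\tau[2]$. So its zeros form at most two classes, respectively one class. Their images under $g$ form a closed discrete set $V$.

The function $g(z)-z$ is bounded outside small disjoint disks around the poles. Hence each component of the preimage of a disk is bounded, and its closure contains no pole. So $g$ maps it properly onto that disk. It follows that $g$ is a covering over $\C\setminus V$, and $g^2$ is a covering over $\C\setminus(V\cup g(V))$.

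Let $a\in\C$ be a non-degenerate local minimum with $h_p(a)\neq0$, or a degenerate critical point with a chosen attracting direction. Let $U_0$ be a linearizing disk, respectively an attracting petal, of $g^2$ at $a$; see \cite[\S\S8, 10]{Mil}. Let $U_{j+1}$ be the component of $(g^2)^{-1}(U_j)$ containing $U_j$. If no $U_j$ met $V\cup g(V)$, all the maps $g^2:U_{j+1}\to U_j$ would be conformal isomorphisms. The Koenigs or Fatou coordinate would then extend to a conformal isomorphism of $\bigcup U_j$ onto $\C$. This is impossible, since $\bigcup U_j$ omits the poles.

Thus the $g$-orbit of some zero of $h_p$ converges to $a$. In the degenerate case it does so alternately along the chosen direction and its conjugate. If $h_p(a)=0$, then $a$ itself is such a zero. Since $g$ commutes with $\Gamma$, each class of zeros accounts for at most one unit of weight.
\end{proof}

Call a critical point $a$ \emph{exceptional} if either $a$ is nontrivial and $|h_p(a)|\ge\kappa$, or $a$ is trivial and $h_p(a)=\mu_\theta$ with $P(\theta)\le0$. Let $n_+,n_0,n_-$ be the numbers of pairs of nontrivial critical points of index $1,0,-1$.

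\begin{proposition}\label{prop-exc}
Let $p\in E_\tau$.
\begin{itemize}
\item[(1)] The point $\frac{\omega_k}2$ is a local minimum of $G_p$ if and only if $\wp(p-\frac{\omega_k}2)\in\mathcal A$.
\item[(2)] $m(p)+n_+=1+n_-$.
\item[(3)] There is at most one exceptional class, and there is none if $p\in E_\tau[2]$.
\item[(4)] A degenerate nontrivial critical point has either $\ell=3$, or $\ell=4$ and $c>0$.
\end{itemize}
\end{proposition}

\begin{proof}
The global minimum has weight at least $1$. So by Lemma \ref{lem-fatou}, a critical point of weight at least $2$ must be a minimum.

(1) We have $h_p(\frac{\omega_k}2)=\wp(p-\frac{\omega_k}2)+\eta$. By \eqref{hess} and \eqref{trivexp}, only the case $P(\theta)=Q(\theta)=0$ remains. There $\ell\ge8$, so the weight is at least $2$ and the point is a minimum.

(2) Let $p\notin E_\tau[2]$. Both singularities have index $1$, so by the Poincar\'e--Hopf theorem
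$$m(p)-(4-m(p))+2n_+-2n_-=-2 .$$
For $p\in E_\tau[2]$, replace $4$ by $3$ and the right side by $-1$. Both equations give (2).

(3) Let $N$ be the number of degenerate exceptional classes. Each has weight at least $1$. If such a class is a local minimum, its weight is at least $2$. Indeed, in the nontrivial case $v=1$ and $v=-1$ are inequivalent attracting directions. In the trivial case $\ell\ge6$ by \eqref{trivexp}, so both $v=1$ and a non-real direction are attracting. The total weight is therefore at least
$$m(p)+n_++N=1+n_-+N .$$
By Lemma \ref{lem-fatou}, $n_-+N\le1$, and $n_-+N=0$ if $p\in E_\tau[2]$. Every exceptional class is counted in $n_-$ or in $N$.

(4) A degenerate nontrivial class of index $-1$ would be counted in both $n_-$ and $N$, so there is none. If $\ell\geq5$ is odd, the weight is at least $2$ although the point is not a minimum. If $\ell\ge6$ is even and $c>0$, the weight is $\ell/2\ge3$. Both are impossible.
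\end{proof}

\section{The map $\lambda(w)$}\label{sec4}

From \eqref{deflambda} we get
\begin{equation}\label{dlambda}
\lambda_w=-Z(\wp+\eta)-\tfrac12\wp',\qquad\lambda_{\bar w}=-\kappa Z .
\end{equation}
Let $J:=|\lambda_w|^2-|\lambda_{\bar w}|^2$ be the Jacobian of $\lambda$.

\subsection{An identity for the Jacobian}
For $w\notin\Lambda_\tau$, consider the classical function
$$\psi_w(z):=e^{-(\eta w+\kappa\bar w)z}\,\frac{\sigma(z+w)}{\sigma(z)\sigma(w)} .$$
It is $\Lambda_\tau$-periodic in $w$, and it satisfies $\psi_{-w}(z)=-\psi_w(-z)$ and
\begin{equation}\label{mult}
\psi_w(z+\omega)=e^{\kappa(\bar\omega w-\bar w\omega)}\psi_w(z),\qquad\omega\in\Lambda_\tau .
\end{equation}
These multipliers have modulus one. Hence
$$u:=|\psi_w|^2-|\psi_{-w}|^2,\qquad v(z):=4\re\big(\overline{Z(w)}\,Z(z)\big)$$
are functions on $E_\tau\setminus\{0\}$, and $v$ is harmonic. Put
$$\mathcal E(w):=\frac\kappa{8\pi}\int_{E_\tau}|\nabla(u-v)|^2\,dxdy .$$

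\begin{proposition}\label{prop-id}
For all $w\notin\Lambda_\tau$,
\begin{equation}\label{identity}
J(w)=\mathcal E(w)+4\kappa\Big(\kappa|Z(w)|^2+\re\big(\lambda(w)\overline{Z(w)}^{\,2}\big)\Big).
\end{equation}
In particular, $J\ge\mathcal E+4\kappa(\kappa-|\lambda|)|Z|^2$.
\end{proposition}

\begin{proof}
Write $\psi=\psi_w$, $\tilde\psi=\psi_{-w}$, $A=Z(w)$, $B=\lambda(w)-\eta$ and $C=T(w)/6$. Let $E_\varepsilon$ be the torus with the disk $|z|<\varepsilon$ removed. Taylor expansion of $\log\sigma(z+w)$ gives
\begin{equation}\label{psiexp}
\psi=\frac1z+A+Bz+Cz^2+\cdots,\qquad\tilde\psi=\frac1z-A+Bz-Cz^2+\cdots .
\end{equation}

{\bf Step 1.} We show that $\int_{E_\varepsilon}u\Delta u\to-8\pi J(w)/\kappa$ as $\varepsilon\to0$.

Since $\Delta u=4(|\psi'|^2-|\tilde\psi'|^2)$, the symmetry $z\mapsto-z$ yields
$$\int_{E_\varepsilon}u\Delta u=8\int_{E_\varepsilon}\big(|\psi\psi'|^2-|\tilde\psi\psi'|^2\big).$$
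The function $\tilde\psi\psi'$ is elliptic with its only pole at $0$. By \eqref{psiexp} it equals $\frac12\wp'(z)+A\wp(z)+3C-AB$, and $3C-AB=-A\wp(w)-\frac12\wp'(w)$. So $\psi\psi'=F_1'$ and $\tilde\psi\psi'=F_2'$, where
$$F_1=\tfrac12\psi^2,\qquad F_2=\tfrac12\wp(z)-A\zeta(z)-\big(A\wp(w)+\tfrac12\wp'(w)\big)z .$$

Apply Stokes' formula to $\frac1{2i}\overline{F_j}\,dF_j$ on a period parallelogram centered at $0$, with the disk removed. The principal parts of $F_1,F_2$ are $\frac1{2z^2}\pm\frac Az$. So the circle contributes $\pi(\frac12\varepsilon^{-4}+|A|^2\varepsilon^{-2})+O(\varepsilon^2)$ in both cases. For $F_1$, opposite sides cancel by \eqref{mult}. For $F_2$, formula \eqref{dlambda} gives
$$F_2(z+\omega)-F_2(z)=\lambda_w\,\omega+\lambda_{\bar w}\,\bar\omega,\qquad\omega\in\Lambda_\tau .$$
The sides contribute the signed area spanned by the periods for $\omega=1,\tau$, which is $J\im\tau=\pi J/\kappa$. This proves the claim.

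{\bf Step 2.} We compute the energy of $\Phi:=u-v$.

By \eqref{psiexp} and $Z(z)=\frac1z-\eta z-\kappa\bar z+O(|z|^3)$,
$$v=4\re\frac{\bar A}z+O(|z|),\qquad
\Phi=4\re\Big(\big(\lambda(w)\bar A+\kappa A\big)z+\bar C\,\frac{\bar z^2}z\Big)+O(|z|^3),$$
and these expansions may be differentiated. In particular, $\nabla\Phi$ is bounded. The leading terms are homogeneous of degrees $-1$ and $1$. So Green's formula, with $z=re^{i\phi}$, gives
\begin{align*}
\int_{E_\varepsilon}v\Delta\Phi&=-\int_0^{2\pi}(v\,\partial_r\Phi-\Phi\,\partial_rv)\big|_{r=\varepsilon}\,\varepsilon\,d\phi=-2\int_0^{2\pi}v\Phi\big|_{r=\varepsilon}\,d\phi+o(1)\\
&=-32\pi\re\big(\bar A(\lambda(w)\bar A+\kappa A)\big)+o(1).
\end{align*}
Since $\Delta\Phi=\Delta u$, we also have
$$\int_{E_\varepsilon}|\nabla\Phi|^2=-\int_{E_\varepsilon}u\Delta u+\int_{E_\varepsilon}v\Delta\Phi+o(1).$$
Letting $\varepsilon\to0$ proves \eqref{identity}.
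\end{proof}

\begin{lemma}\label{lem-local}
Let $w\in E_\tau\setminus\{0\}$ satisfy $|\lambda(w)|\le\kappa$.
\begin{itemize}
\item[(1)] If $w\notin E_\tau[2]$, then $J(w)>0$.
\item[(2)] If $w\in E_\tau[2]$, then $\lambda(w+t)=\lambda(w)+q(t)+O(|t|^4)$, where $q$ is a homogeneous quadratic polynomial in $t,\bar t$ with no zero except $t=0$. As $\phi$ runs from $0$ to $\pi$, the argument of $q(e^{i\phi})$ has positive derivative and increases by $2\pi$.
\end{itemize}
In both cases, $w$ is an isolated point of its fiber under $\lambda:\Sigma\to\C$, and has local degree $1$.
\end{lemma}

\begin{proof}
(1) It suffices to show that $\mathcal E(w)>0$. Otherwise $u$ is harmonic, so $|\psi_w'|=|\psi_{-w}'|$ and $\psi'_w/\psi'_{-w}$ is constant. Then the multipliers \eqref{mult} of $w$ and $-w$ agree, which means $2w\in\Lambda_\tau$.

(2) The expansion holds because $\lambda(w+t)$ is even in $t$. We claim that $\mathcal E(w+t)\ge\delta|t|^2$ for small $t$ and some $\delta>0$.

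If not, there are $t_j\to0$ with $\mathcal E(w+t_j)/|t_j|^2\to0$ and $t_j/|t_j|\to t_*$. Let a dot denote the derivative in the parameter, at $w$, in the direction $t_*$. At the parameter $w$ the function $u-v$ vanishes identically, so Fatou's lemma shows that $\dot u-\dot v$ is constant in $z$. Using $\psi_{-(w+t)}=\psi_{w-t}$, we obtain
$$0=\Delta\dot u=16\re\big(\dot\psi'\,\overline{\psi_w'}\big).$$
Hence the meromorphic function $\dot\psi'/\psi_w'$ is constant. It vanishes at $z=0$ by \eqref{psiexp}, so $\dot\psi'=0$. Differentiating \eqref{mult} in $z$ and in the parameter now gives $\bar\omega t_*=\bar t_*\omega$ for all $\omega\in\Lambda_\tau$, which is absurd. This proves the claim.

At $w+t$ we have $|Z|^2=O(|t|^2)$ and $\kappa-|\lambda|\ge-O(|t|^2)$. So Proposition \ref{prop-id} gives $J(w+t)\ge\delta|t|^2-O(|t|^4)$. Thus the Jacobian of $q$ at $e^{i\phi}$, which is $2\im(\bar q\,\partial_\phi q)$, is positive. Finally, $q(e^{i\phi})$ traverses an ellipse once for $0\le\phi\le\pi$, so its winding number is $1$. Since $t^2$ is a local coordinate on $\Sigma$, the local degree is $1$.
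\end{proof}

\subsection{The inverse of $\lambda$}
Let $D:=\{\mu:|\mu|<\kappa\}$. Equation \eqref{foldeq} reads $\lambda(w)=\mu_\theta$, so the next result contains Theorem \ref{thm1}(1).

\begin{proposition}\label{prop-inv}
Each $\mu\in D$ has exactly one preimage $W(\mu)$ under $\lambda:\Sigma\to\C$. The point $\mu_\theta$ has exactly one preimage $w_\theta$ in $\Sigma$ if $P(\theta)<0$, and none otherwise. The map $W$ extends to a continuous injection $\overline D\to\overline\Sigma$. Here $W(\mu_\theta)$ is $w_\theta$ if $P(\theta)<0$, and is the boundary point $\theta$ otherwise.
\end{proposition}

\begin{proof}
{\bf Step 1.} The map $\lambda$ sends $\partial\overline\Sigma$ homeomorphically onto $\partial D$, so it has degree $\pm1$ over $D$. By Lemma \ref{lem-local}, the fiber over $\mu\in D$ is finite and each of its points has local degree $1$. So the fiber is a single point $W(\mu)$, and $W$ is continuous by compactness.

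Suppose that $w\in\Sigma$ and $\lambda(w)=\mu_\theta$. By Lemma \ref{lem-local}, the image of every neighborhood of $w$ is a neighborhood of $\mu_\theta$. Therefore
\begin{equation}\label{Wlimit}
W(\mu)\to w\quad\text{as }D\ni\mu\to\mu_\theta .
\end{equation}
In particular, $w$ is unique.

{\bf Step 2.} Let $P(\theta)<0$. By \eqref{exp2}, $|\lambda|\ge\kappa$ near the boundary point $\theta$. Hence any limit point of $W(\mu)$ as $\mu\to\mu_\theta$ lies in $\Sigma$, and it is a preimage of $\mu_\theta$.

Let $P(\theta)>0$. By \eqref{exp2}, the values $\mu=\lambda(\rho e^{i\theta})$ lie in $D$ for small $\rho$. They tend to $\mu_\theta$, while $W(\mu)=\rho e^{i\theta}$ tends to the boundary. By \eqref{Wlimit}, $\mu_\theta$ has no preimage in $\Sigma$.

{\bf Step 3.} Let $P(\theta)=0$, and suppose that $\lambda(w)=\mu_\theta$ for some $w\notin\Lambda_\tau$. We vary the torus. Write $e^{i\theta}=r+s\tau$ with $r,s\in\R$. For $\tau'$ in the upper half plane put $\omega=r+s\tau'$ and $\theta'=\arg\omega$. Then \eqref{defP} gives
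$$|\omega|^4P(\theta';\tau')=\re\Big(12\omega^2\big(\eta_1(\tau')\omega-2\pi is\big)^2-\omega^4g_2(\tau')\Big).$$
The function in parentheses is holomorphic in $\tau'$. It is not constant, because $\eta_1\to\pi^2/3$ and $12\eta_1^2-g_2\sim-384\pi^4e^{2\pi i\tau'}$ as $\tau'\to i\infty$. So $P(\theta';\tau')>0$ for some $\tau'$ arbitrarily close to $\tau$.

By Lemma \ref{lem-local}, $w$ is an isolated zero of $\lambda-\mu_\theta$ in $\C$, of local degree $1$ or $2$. Hence $\lambda(\,\cdot\,;\tau')=\mu_{\theta'}(\tau')$ has a solution near $w$ for all $\tau'$ near $\tau$. This contradicts Step 2.

{\bf Step 4.} If $P(\theta)\ge0$, the only preimage of $\mu_\theta$ in $\overline\Sigma$ is now the boundary point $\theta$. So $W(\mu)$ tends to it as $\mu\to\mu_\theta$. Together with \eqref{Wlimit}, this gives the continuous extension. It is injective because $\lambda\circ W$ is the identity.
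\end{proof}

\section{The general torus}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Let $I$ be a component of $\{P<0\}$. By Proposition \ref{prop-inv}, $C_I:=\{w_\theta:\theta\in I\}$ is a crosscut of $\overline\Sigma$ joining the two distinct endpoints of $I$. These crosscuts are disjoint, and their union is $\{w\in\Sigma:|\lambda(w)|=\kappa\}$.

Let $\Sigma_I$ be the Jordan domain bounded by $C_I\cup\overline I$. Since $P$ is positive somewhere, two intervals share at most one endpoint, so neither crosscut enters the domain of the other. The components of $\Sigma\setminus\bigcup C_I$ are thus the domains $\Sigma_I$ and one further domain, which is adjacent to $\{P>0\}$. The sign of $|\lambda|-\kappa$ is constant on each of them, and \eqref{exp2} gives
\begin{equation}\label{saddleset}
\{w\in\Sigma:|\lambda(w)|>\kappa\}=\bigcup_I\Sigma_I .
\end{equation}

We claim that $X$ is finite and injective on $\bigcup_I\overline{\Sigma_I}$. Fix $p\in E_\tau$, and consider a point of this set at which $X=\wp(2p)$.
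\begin{itemize}
\item If it is a point $w\in\Sigma$, then by \eqref{Xmeaning} and Lemma \ref{lem-hess}, $G_p$ has an exceptional nontrivial critical point $a$ with $2a=\pm w$.
\item If it is a boundary point $\theta$, then $\wp(p-\frac{\omega_k}2)=x_\theta$ for some $k$. So $\frac{\omega_k}2$ is an exceptional critical point with $h_p(\frac{\omega_k}2)=\mu_\theta$.
\end{itemize}
In either case the exceptional class determines the point. The claim follows from Proposition \ref{prop-exc}(3).

Thus $X$ embeds each closed disk $\overline{\Sigma_I}$ in $\C$. The image of its boundary is the Jordan curve in the statement, and $X(\Sigma_I)=\Omega_I$ by invariance of domain. Disjointness follows from injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop-exc}(2),
\begin{equation}\label{count}
n(p)=n_++n_0+n_-=1-m(p)+2n_-+n_0 .
\end{equation}
All nontrivial critical points outside the exceptional class are non-degenerate local minima. By \eqref{Xmeaning}, Lemma \ref{lem-hess} and \eqref{saddleset}, there is a nontrivial non-degenerate saddle point exactly when $\wp(2p)\in\Omega$. Likewise, there is a nontrivial degenerate critical point exactly when $\wp(2p)\in\mathcal C$. By \eqref{cubic} and Proposition \ref{prop-exc}(4), the latter has index $1$ at a cusp and index $0$ otherwise.

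So $(n_-,n_0)$ equals $(1,0)$ in case (1), $(0,1)$ in case (2), and $(0,0)$ in cases (3) and (4). Insert this in \eqref{count}. In case (3) we have $n(p)\geq1$, which forces $m(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $P\ge0$. Then $\Omega=\mathcal C=\emptyset$, so $n(p)=1-m(p)$. There is only one class of local minima, so they are global.

It remains to see that $\mathcal A=\overline{\mathcal B_0}$. If $\wp(p)=x_\theta\notin\mathcal A$, then $0$ has index $-1$ for $G_p$. It has index $1$ for $G_{p'}$ when $\wp(p')\in\mathcal B_0$. For such $p'$ near $p$, conservation of the total index near $0$ produces a nontrivial critical point of index $-1$. This contradicts $\Omega=\emptyset$.

Conversely, suppose that $P(\theta)<0$. Take $2a=w_\theta$ and $\wp(p)=f(a)$. By Proposition \ref{prop-exc}, $p\notin E_\tau[2]$ and $a$ has index $0$ or $1$. By \eqref{saddleset} there are $a'$ arbitrarily close to $a$ with $|\lambda(2a')|>\kappa$. Such an $a'$ is a critical point of index $-1$ of some $G_{p'}$ with $p'$ close to $p$. So $G_{p'}$ has another critical point near $a$, and $n(p')\ge2$.
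\end{proof}

\section{The rhombus torus}\label{sec6}

Let $\tau=\frac12+ib$ with $b\geq\frac12$. The lattice is invariant under conjugation, so $\lambda$ is real on both coordinate axes. Note that $ib=\frac12$ in $E_\tau$.

\begin{lemma}\label{lem-axes}
We have $\lambda<\kappa$ on $\R\setminus\Lambda_\tau$, and $\lambda>-\kappa$ on $i\R\setminus\Lambda_\tau$.
\end{lemma}

\begin{proof}
The function $2G_{1/4}$ is the Green function of the rectangular torus $\C/(\frac12\mathbb Z+ib\mathbb Z)$, with singularity at $\frac14$. By Theorem \ref{thmA}, it has a non-degenerate minimum at $a=\frac12+\frac{ib}2$. Since $2a=\frac12$ in $E_\tau$, Lemma \ref{lem-hess} gives $|\lambda(\frac12)|<\kappa$.

By Proposition \ref{prop-inv}, $\lambda$ omits the value $\lambda(\frac12)$ on the open segments $(0,\frac12)$ and $(0,ib)$. Its limits at $0$ along them are $-\kappa$ and $\kappa$, respectively. So $\lambda<\lambda(\frac12)$ on the first segment, and $\lambda>\lambda(\frac12)$ on the second. Evenness and periodicity finish the proof.
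\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The set $K:=\{z\in E_\tau:\bar z=\pm z\}$ is the union of two circles, the images of $\R$ and $i\R$. They meet at $0$ and $\frac12$, and contain no other point of $E_\tau[2]$. Since $\wp(p)$ is real, $G_p$ is invariant under $z\mapsto\pm\bar z$.

(1) Suppose that $a\notin K$ is a nontrivial critical point. Then $\pm a$ and $\pm\bar a$ are different classes with the same Hessian determinant. By Proposition \ref{prop-exc}(3), neither is exceptional, so both consist of local minima. By Lemma \ref{lem-fatou}, all other critical points are non-degenerate saddle points.

Let $z_0$ minimize $G_p$ on $K$. By symmetry it is a critical point and $h_p(z_0)$ is real. By \eqref{hess},
$$2\pi\partial_x^2G_p(z_0)=\kappa+h_p(z_0),\qquad 2\pi\partial_y^2G_p(z_0)=\kappa-h_p(z_0).$$
If $z_0\in\{0,\frac12\}$, both numbers are nonnegative by minimality. Otherwise $h_p(z_0)=\lambda(2z_0)$. Then the second derivative along $K$ is nonnegative by minimality, and the one normal to $K$ is positive by Lemma \ref{lem-axes}. So $z_0$ is not a non-degenerate saddle point, a contradiction.

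(2) We have
$$P(0)=12\eta_1^2-g_2,\qquad P(\tfrac\pi2)=12\big(\eta_1-\tfrac{2\pi}b\big)^2-g_2 .$$
The first is positive for all $b\ge\frac12$, and the second is negative exactly when $b>b_2$. Both facts come from \cite[Corollary 1.5]{CL19}; see \cite[Lemma 5.4]{CFLS} and its proof.

Let $a$ be a degenerate nontrivial critical point. By (1), $\lambda(2a)$ is real, so it equals $\mu_0=-\kappa$ or $\mu_{\pi/2}=\kappa$. Proposition \ref{prop-inv} forces $b>b_2$ and $2a=\pm w_{\pi/2}$. By Lemma \ref{lem-axes}, $a$ lies on the image of $i\R$. Doubling is two-to-one on this circle, so there are at most two such pairs $\pm a$, and at most two values $\wp(p)=f(a)$. By Theorem \ref{thmC}(4), $d_2$ and $d_5$ are such values, so there are no others.
\end{proof}

\section{Further results}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
Write $I=(\theta_1,\theta_2)\subset\R$. The surface $\Sigma$ is flat, with cone angle $\pi$ at the three half periods, and directions on it are defined modulo $\pi$.

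{\bf Step 1.} We compute the rotation of the tangent to $C_I$.

Away from the half periods, Lemma \ref{lem-local}(1) shows that $\theta\mapsto w_\theta$ is a regular analytic curve. It has $\Sigma_I$ on its left, because $\mu_\theta$ moves clockwise. If it meets a half period, then $|\lambda|^2$ has a non-degenerate saddle there by Lemma \ref{lem-local}(2). So $\Sigma_I$ has a corner with angle in $(0,\pi)$. Near $0$ the curve lies in the zero set of the real analytic function $|w\lambda(w)|^2-\kappa^2|w|^2$. By Puiseux's theorem its tangent therefore has limiting directions at the ends, namely $\theta_1$ and $\theta_2$.

Let $\alpha(\theta)$ be the tangent angle, with $\alpha(\theta_1)=\theta_1$, chosen continuous except for an upward jump by the exterior angle at each corner. Let $j$ be the number of half periods in $\Sigma_I$. The angle of $\Sigma_I$ at $0$ is $\theta_2-\theta_1$, so the Gauss--Bonnet formula reads
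$$\alpha(\theta_2)-\alpha(\theta_1)+(\pi-\theta_2+\theta_1)+j\pi=2\pi .$$
Thus $\alpha(\theta)-\theta$ starts at $0$ and ends at $(1-j)\pi\le\pi$.

{\bf Step 2.} We show that $\alpha(\theta)-\theta$ meets $\pi\mathbb Z$ exactly at the cusps, and always crosses upwards.

By \eqref{dlambda}, the derivative of $|\lambda|^2$ at $w_\theta$ in the direction $e^{i\theta}$ is $-\kappa\re(e^{3i\theta}T(w_\theta))$. So a regular point gives a cusp exactly when $\alpha(\theta)-\theta\in\pi\mathbb Z$. A corner always gives a cusp, since $T$ vanishes at the half periods.

At a cusp, take $2a=w_\theta$ and $\wp(p)=f(a)$, and let $\gamma$ be as in \eqref{order}, with $\ell=4$ and $c>0$. Differentiating \eqref{gradgamma} gives
$$h_p(\gamma)\gamma'+\kappa\overline{\gamma'}=24\pi ce^{-i\theta}s^2+O(s^3).$$
Also $\nabla G_p(\gamma(s))=O(s^3)$, so $f(\gamma(s))=\wp(p)+O(s^3)$ by \eqref{grad}. Lemma \ref{lem-hess} now yields
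\begin{equation}\label{cuspexp}
\lambda(2\gamma(s))=h_p(\gamma(s))+O(s^3)=-\kappa e^{-2i\arg\gamma'(s)}\Big(1-\frac{24\pi c}\kappa s^2+O(s^3)\Big).
\end{equation}

At a regular point, orient $2\gamma$ like $C_I$, to which it is tangent. Taking moduli in \eqref{cuspexp}, we see that $2\gamma$ leaves $C_I$ to the right at exactly second order. So its signed curvature is smaller than that of $C_I$. Taking arguments, we see that its curvature is the derivative of $-\frac12\arg(-\lambda)$ along the common unit tangent. This is the derivative of $\theta$ with respect to arc length on $C_I$. Hence $\alpha'(\theta)>1$.

At a corner, \eqref{cuspexp} shows that $e^{i\theta}$ points strictly into the sector where $|\lambda|<\kappa$. The directions in this sector are those swept out by the jump of $\alpha$. So the jump crosses exactly one level of $\pi\mathbb Z$.

By Steps 1 and 2, only the levels $0$ and $\pi$ can be crossed, each at most once.
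\end{proof}

On a rectangular torus, $n(p)\le1$ whenever $\wp(p)$ is real \cite{CFL2}. Without this assumption the largest possible value always occurs.

\begin{proposition}\label{prop-rect}
For every $\tau=ib$ with $b>0$, there is $p\in\frac14+i(0,\frac b2)$ with $n(p)=3$.
\end{proposition}

\begin{proof}
Let $p=\frac14+iy$. Then $G_p$ is invariant under $z\mapsto\frac12-\bar z$, which exchanges $0$ and $\frac12$. Apply Theorem \ref{thmA} to $\C/(\frac12\mathbb Z+ib\mathbb Z)$. It shows that $0$ is a non-degenerate saddle point for $y=0$, and a non-degenerate minimum for $y=\frac b2$. Let $y_0\in(0,\frac b2)$ be the first value at which $0$ is degenerate.

At $y_0$, the points $0$ and $\frac12$ have the same $\ell$ and $c$. By \eqref{trivexp} and Proposition \ref{prop-exc}(3), neither is exceptional, so both are local minima. By Lemma \ref{lem-fatou}, the other two half periods are non-degenerate saddle points. Thus $m(p)=2$, and Theorem \ref{thm2} forces $\wp(2p)\in\Omega$. For $y$ slightly less than $y_0$ we still have $\wp(2p)\in\Omega$, while $m(p)=0$. Hence $n(p)=3$.
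\end{proof}

\end{document}
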